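# Stretch 2 + ε for Weighted All-Pairs Shortest Paths in O(log log log n) Rounds of the Congested Clique

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic Congested Clique algorithm that computes a (2+ε)-approximation of all-pairs shortest paths (APSP) in weighted undirected graphs in O(log log log n) rounds, for every constant ε > 0. The best previous factor in this many rounds was 7⁴+ε, and the best previous factor in any subpolynomial number of rounds was 3+ε. Any factor below 2 would solve Boolean matrix multiplication. In the same time we compute (1+ε)-approximate distances from O(√n) sources, where the previous bound was O(log² n) rounds even for one source. We also obtain stretch exactly 2 in O(log n) rounds.

## 1. Introduction

In the Congested Clique, the n vertices of a graph G are also processors. In each round, every node may send one word of O(log n) bits to every other node. Local computation is free. Initially each node knows its incident edges.

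Throughout, G is undirected, its weights w are positive integers bounded by poly(n), and d is its distance function. In an α-approximation of APSP, each node u outputs, for every v, a number between d(u,v) and α·d(u,v).

### Previous results

An approximation factor below 2 solves Boolean matrix multiplication [DHZ, KS], for which only polynomial-round algorithms are known [CKKLPS]. The natural target for fast algorithms is therefore 2.

Censor-Hillel, Dory, Korhonen and Leitersdorf [CDKL] reached 2+ε for *unweighted* graphs, and Dory and Parter [DP] made this exponentially faster. On weighted graphs, the algorithm of [CDKL] has an extra additive error of about the heaviest edge on the shortest path, so its factor is 3+ε. The only sublogarithmic constant-factor algorithms for weighted graphs are that of Bui, Chandra, Chang, Dory and Leitersdorf [BCCDL] and its derandomization by Cho, Dory, Maus and de Vos [CDMV]. Recent weighted results in the related MPC model [CQ] also give O(1)-approximations.

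The table lists the best bounds known to us, for constant ε.

| Problem | Graphs | Factor | Rounds | Source |
|---|---|---|---|---|
| APSP | weighted | 1+o(1) | n^{1−2/ω+o(1)} | [CKKLPS] |
| APSP | weighted | 3+ε | O(log² n) | [CDKL] |
| APSP | weighted | 7⁴+ε | O(log log log n), randomized | [BCCDL] |
| APSP | weighted | O(1) | O(log log log n) | [CDMV] |
| APSP | unweighted | 2+ε | poly(log log n) | [DP] |
| **APSP** | **weighted** | **2+ε** | **O(log log log n)** | **here** |
| **APSP** | **weighted** | **2** | **O(log n)** | **here** |
| O(√n) sources | weighted | 1+ε | O(log² n) | [CDKL] |
| O(√n) sources | unweighted | 1+ε | poly(log log n) | [DP] |
| **O(√n) sources** | **weighted** | **1+ε** | **O(log log log n)** | **here** |

### New results

Our main theorem improves any constant-factor approximation.

**Theorem 1.** Fix a constant a ≥ 1, and suppose an a-approximation of APSP is given. For every ε ∈ (0,1], one can deterministically compute:

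1. (1+ε)-approximate distances from any O(√n) sources to all vertices, in O(1/ε) rounds;
2. a (2+ε)-approximation of APSP, in O(ε⁻¹ log(2/ε)) rounds;
3. a 2-approximation of APSP, in O(log n) rounds.

By [CDMV, Theorem 1.4], an O(1)-approximation of APSP with weights in {1,…,poly(n)} can be computed deterministically in O(log log log n) rounds. This gives the following.

**Corollary 2.** In weighted undirected graphs, the three tasks of Theorem 1 can be solved deterministically from scratch. They take O(log log log n + 1/ε), O(log log log n + ε⁻¹ log(2/ε)) and O(log n) rounds, respectively.

We do not settle whether some constant factor is possible in O(1) rounds [BCCDL, Question 1.1]. Theorem 1 shows that if one is, then so is every constant factor above 2.

### Approach

Our approach resembles that of Dinitz and Nazari [DN], who build Thorup–Zwick sketches [TZ] by hop-limited Bellman–Ford over a hopset. Their key speed-up is to *shrink the input using a coarse approximation, and spend the freed bandwidth on running many explorations at once*. Their coarse approximation is a spanner, so its stretch multiplies the final stretch.

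We shrink the numbers instead of the edges. We publish an O(n)-word summary of the coarse approximation. Relative to this summary, each distance we need can be written in O(log(1/ε)) bits. For constant ε, this frees a factor of Θ(log n) in bandwidth at negligible cost in stretch.

That factor is exactly what we need. We remove the heaviest-edge error using a sampling hierarchy with Θ(log n) levels, in the style of the sequential algorithms of [CZ, BK]. Without compression, each level would use the whole network for O(1) rounds. With compression, all levels run together.

## 2. Conventions and routing

Let V = {1,…,n}, with n larger than a suitable constant. Put k = ⌈√n⌉ and L = ⌈log₂ n⌉. Hidden constants may depend on a.

If ε < 1/n, every node can learn all of G in O(n) rounds, so assume ε ≥ 1/n. After rescaling ε by a constant, it suffices to prove stretch 1+O(ε) and 2+O(ε) when 1/ε is an integer and ε ≤ 1/10.

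Let δ be the given approximation. By rounding down and taking minima, we make δ integral and symmetric.

We may assume that G is complete. Indeed, let W be the largest weight, and give every non-edge weight 4nW. Finite distances are unchanged. Infinite distances become 4nW, and we update δ accordingly. At the end, estimates of at least 4nW are reported as ∞. We also set w(v,v) = 0.

Let ρ(v) be the k-th smallest of the distances d(v,u), counting u = v. Then ρ(v) > 0, fewer than k vertices u satisfy d(v,u) < ρ(v), and

$$\rho(u)\le \rho(v)+d(u,v).\tag{1}$$

We use Lenzen's routing theorem [Len]: if every node sends and receives O(n) words, all can be delivered deterministically in O(1) rounds. Using packets of T words, loads of O(Tn) take O(T) rounds. The following extension is known [CFGLLO]; we include its proof.

**Lemma 3.** Suppose each node holds a record of O(Tn) words which, together with common knowledge, determines the messages it must send. If each node must receive O(Tn) words, then O(T) rounds suffice.

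*Proof.* Each node v announces the number μ_v of words it must send, and is assigned ⌈μ_v/(Tn)⌉ helpers. Since Σμ_v = O(Tn²), each node plays O(1) helpers.

Node v splits its record evenly among its helpers, and each helper forwards its piece to the others in its group. Every helper can now generate v's messages, and it sends a share of at most Tn words. Each of these three steps has load O(Tn). ∎

In particular, O(n) words can be *published* to all nodes in O(1) rounds. We often distribute work among O(n) *jobs*, with O(1) jobs per node.

**Bellman–Ford steps.** Let S be a known set of sources, and let w′ be edge weights known to their endpoints. Suppose each node y holds a column f(·,y) indexed by S, and each node z needs the column

$$\min_y\,\{f(\cdot,y)+w'(y,z)\}.$$

Split V into at most k blocks of size at most k, and create a job for each pair (J,K) of blocks. The job receives the weights between J and K and the columns of all y ∈ J. It sends each z ∈ K the column of minima over y ∈ J, and z takes the minimum of the columns it receives.

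If a column occupies O(Tk) words, this takes O(T) rounds by Lemma 3. Hence h-hop distances from O(√n) sources take O(h) rounds, as in [CDKL].

## 3. Nearly exact neighbourhoods

Each node v maintains integer bounds e(v,u) ≥ d(v,u). They start at δ(v,u) and only decrease. We call u *exact for v* if e(v,u) = d(v,u).

The *list* N(v) consists of the k vertices with the smallest bounds, in increasing order, with ties broken by identifier. It starts with v. Let R(v) be the largest bound in the list. At all times,

$$\rho(v)\le R(v)\le a\rho(v).$$

In particular, if u is exact for v and d(v,u) < ρ(v), then u ∈ N(v).

**Lemma 4.** For 0 < λ ≤ 1/2, in O(log log(4/λ)) rounds we can ensure, for all v, that:

- every u with d(v,u) < (1−λ)ρ(v) is exact for v;
- R(v) ≤ (1+2aλ)ρ(v).

The initialization below is the gathering step of [BCCDL]. The update is a form of the filtered squaring of [CDKL].

*Proof.* Call the k lightest edges at y *light at y*, breaking ties arbitrarily. If d(v,y)+w(y,z) < ρ(v), then yz is light at y. Otherwise k neighbours of y would be at distance less than ρ(v) from v.

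Say the bounds are *θ-exact* if, for all v, every u with d(v,u) < θρ(v) is exact for v.

*Initialization.* Each v fetches the light edges of all y ∈ N(v), and lowers its bounds using shortest paths in the fetched graph.

A vertex y with d(v,y) < ρ(v)/a has δ(v,y) < ρ(v), so it is in the initial list. Thus every shortest path from v of length less than ρ(v)/a is fetched in full, and the bounds become (1/a)-exact.

*Update.* All nodes perform the following two steps, recomputing their lists after each.

1. For y ∈ N(v) and yz light at y, lower e(v,z) to e(v,y)+w(y,z) if this is smaller.
2. For z ∈ N(v) and u ∈ N(z), lower e(v,u) to e(v,z)+e(z,u) if this is smaller.

In the initialization and in each step, every node receives O(k²) = O(n) words. Each therefore takes O(1) rounds by Lemma 3.

We claim that an update turns θ-exact bounds into (2θ−θ²)-exact bounds. Suppose θρ(v) ≤ d(v,u) < (2θ−θ²)ρ(v). On a shortest v–u path, let z be the first vertex with t := d(v,z) ≥ θρ(v), and let y be its predecessor.

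Then y is exact for v, y ∈ N(v), and yz is light at y. After step 1, z is exact for v and belongs to N(v). Moreover,

$$d(z,u)<(2\theta-\theta^2)\rho(v)-t\le\theta(\rho(v)-t)\le\theta\rho(z),$$

using t ≥ θρ(v) and (1). So u is exact for z and belongs to N(z). Step 2 makes u exact for v, proving the claim.

Each update squares 1−θ. After O(log log(4/λ)) updates, the bounds are θ-exact for θ = 1−λ.

*The radius.* Perform one more update, and fix v. Consider any u with θρ(v) ≤ d(v,u) ≤ ρ(v), and define y and z as above. Then d(z,u) ≤ λρ(v). One of the following occurs.

- The edge yz is not light at y. Then step 1 gives k vertices bounds at most d(v,z), so R(v) ≤ ρ(v).
- The edge is light, so z becomes exact for v, but z ∉ N(v) after step 1. Again R(v) ≤ d(v,z) ≤ ρ(v).
- After step 1, z is exact and in N(v), and d(z,u) ≥ θρ(z). Then R(z) ≤ aρ(z) ≤ 2aλρ(v), so step 2 gives R(v) ≤ (1+2aλ)ρ(v).
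- After step 1, z is exact and in N(v), and d(z,u) < θρ(z). Then step 2 makes u exact for v.

If one of the first three cases occurs for some u, we are done. Otherwise all vertices within distance ρ(v) of v are exact, and R(v) = ρ(v). ∎

Apply Lemma 4 with λ ≤ ε/(2a), taking equality except in Section 8. From now on the bounds and lists are fixed, and they satisfy:

- **(N1)** If d(v,u) < (1−ε)ρ(v), then u ∈ N(v) and e(v,u) = d(v,u).
- **(N2)** R(v) ≤ (1+ε)ρ(v).

## 4. A hierarchy with small load at every node

Let I be the largest integer with 2^I ≤ k/(100L). A *hierarchy* is a chain V = A₀ ⊇ A₁ ⊇ … ⊇ A_I.

The *pivot* p_i(v) is the first member of N(v) that lies in A_i. For 0 ≤ i < I, let B_i(v) consist of the members of N(v) strictly before p_{i+1}(v). Thus p₀(v) = v and B₀(v) ⊆ B₁(v) ⊆ ….

**Lemma 5.** In O(1) rounds, the nodes can deterministically agree on a hierarchy such that:

- **(H1)** |A_i| ≤ 2n/2^i for all i; in particular, |A_I| = O(kL).
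- **(H2)** |N(v) ∩ A_I| ≥ L for every v.
- **(H3)** Σ_{i<I} |B_i(v)|/2^i ≤ 80L for every v.

*Proof.* First form A_{i+1} by keeping each vertex of A_i independently with probability 1/2. Fix an ordered list of k distinct vertices. Say that it *rejects* the hierarchy if (H1) fails, or if (H2) or (H3) fails for this list. We show that this has probability at most n⁻⁹.

The expectations in (H1) are at least √n, and the expectation in (H2) is at least 100L. By Chernoff bounds, these conditions fail with total probability at most n⁻¹⁰.

For (H3), extend the list by infinitely many independently sampled dummy entries. This changes no pivot when (H2) holds. Let t_j be the position of the first entry in A_j, so t₀ = 1. Put ξ_j = (t_{j+1}−t_j)/2^{j+1}. Then

$$\sum_{i<I}\frac{|B_i|}{2^i}=\sum_{i<I}\frac{t_{i+1}-1}{2^i}\le4\sum_{j<I}\xi_j.$$

Condition on the sampling of all entries up to position t_j. The difference t_{j+1}−t_j is then either zero or geometric with success probability 2^{−j−1}. So, conditionally,

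$$\Pr[\xi_j>x]\le \exp(1-x),\qquad \mathbb E[\exp(\xi_j/2)]\le2\exp(1/2)<4.$$

Since I ≤ L, Markov's inequality gives

$$\Pr\Big[\sum_{j<I}\xi_j>20L\Big]\le4^L\exp(-10L)\le n^{-10}.$$

This proves the bound on rejection.

To remove the randomness, we use Newman's argument [New]. Draw a table of n² independent hierarchies. A fixed list rejects at least k of them with probability at most n^{2k}·n^{−9k}. There are at most n^k ordered lists. Hence there is a table in which *every* list rejects fewer than k hierarchies. All nodes compute the lexicographically first such table, which depends only on n.

Arrange the table in n rows of n hierarchies. The n actual lists make fewer than nk rejections in total, so some row receives fewer than k ≤ n rejections. To find such a row, each v sends node j its number of rejections in row j, and node j announces the sum.

The chosen row contains a hierarchy that no node rejects. We find it in the same way, with node j responsible for the j-th entry of the row. ∎

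Finding the table is the only step of our reduction that needs superpolynomial local computation. A randomized implementation can skip it: each node samples and announces its own level, and (H1)–(H3) hold with probability at least 1−n⁻⁸.

## 5. A public summary and short codes

**Lemma 6.** In O(1) rounds, all nodes can learn a set C ⊆ A_I of O(√n) *centres* with d(v,C) ≤ 14ρ(v) for every v.

*Proof.* We use a greedy packing, as in the density nets of [CDG]. Each p ∈ A_I publishes R(p) and the set Q(p) of the first L members of N(p) ∩ A_I. This is O(kL²) = O(n) words in total.

Every node scans A_I in increasing order of R, breaking ties by identifier. It adds p to C if Q(p) is disjoint from the sets of all centres already chosen. Disjointness gives |C| ≤ |A_I|/L = O(√n).

Given v, put p = p_I(v). By (N2), d(v,p) ≤ 2ρ(v). Hence ρ(p) ≤ 3ρ(v) and R(p) ≤ 6ρ(v). Some centre q, possibly p itself, has Q(q) ∩ Q(p) ≠ ∅ and R(q) ≤ R(p). Therefore d(p,q) ≤ 2R(p) ≤ 12ρ(v). ∎

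Let c(v) be a centre minimizing δ(v,·), and put

$$r(v)=\delta(v,c(v))\le14a\rho(v).$$

Publish all c(v), all r(v), and the restriction of δ to C×C. This is O(n) words. Every node can now evaluate, for *every* pair x,y,

$$\Delta(x,y)=r(x)+\delta(c(x),c(y))+r(y).$$

The triangle inequality gives Δ(x,y) ≤ a·d(x,y) + (1+a)(r(x)+r(y)). Using (1), we obtain

$$d(x,y)\le\Delta(x,y)\le56a^2\big(d(x,y)+\rho(x)\big).\tag{2}$$

Put η = ε². For t ≥ d(x,y), including t = ∞, let [t]_{xy} be the least multiple of ηΔ(x,y) that is at least min{t, Δ(x,y)}. If Δ(x,y) = 0, set [t]_{xy} = 0. Then

$$d(x,y)\le[t]_{xy}\le t+\eta\Delta(x,y).\tag{3}$$

Rounding is monotone in t, so it commutes with taking minima.

A rounded value is specified by a *code* in {0,…,1/η}, which has b = O(log(1/ε)) bits. Any node can encode or decode it, provided it knows the pair x,y. We always send codes in strings whose sequence of pairs is known to the receiver, so individual codes need no labels. **A string of at most m codes, where m ≥ L, occupies O(mb/L) words.**

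## 6. A hopset, and the proof of Theorem 1(1)

Our hopset has the familiar form of neighbourhood shortcuts together with a clique on centres; compare [CDKL]. The point is that we can build it for all distance scales at once in O(1/ε) rounds. This section uses no rounding.

Obtain G₁ from G by adding the following undirected edges for every v:

- an edge vu of weight e(v,u), for each u ∈ N(v);
- an edge from v to c(v) of weight r(v).

Among parallel edges, keep the lightest. Put

$$g=\lceil56a/\varepsilon\rceil,\qquad h=4g+2,\qquad \beta=2h+1.$$

Compute the h-hop distances in G₁ from C, and publish the O(n) values between centres. Every node then computes the shortest-path distances in the graph on C that has these values as weights.

Obtain G₂ by adding these distances to G₁ as edges between centres, and write w₂ for its weights. The construction takes O(1/ε) rounds. No added edge is shorter than the true distance between its endpoints.

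**Lemma 7.** Any s,t are joined in G₂ by a walk with at most β edges and length at most (1+ε)d(s,t).

*Proof.* Cut a shortest s–t path into *jumps*, starting at s. A jump starting at z ends at the first later vertex whose distance from z is at least ρ(z)/2. If there is none, it ends at t.

The vertex just before the end of the jump is at distance less than ρ(z)/2 from z. By (N1), each jump can therefore be traversed in G₁ with at most two edges and no increase in length. Also, a jump from z has length at least ρ(z)/2, unless it is the last jump.

Divide the jumps other than the last into consecutive groups of g, with fewer than g left over. If there is no full group, at most 2g edges suffice and we are done.

Otherwise, suppose there are q groups. Let D_j be the length of group j, and let y_j be the start of its shortest jump. Then ρ(y_j) ≤ 2D_j/g, so

$$2r(y_j)\le56aD_j/g\le\varepsilon D_j.$$

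Insert the detour y_j → c(y_j) → y_j for every j. The resulting walk in G₁ has length at most (1+ε)d(s,t).

There are at most 2g jumps between consecutive members of s, y₁, …, y_q, t. Thus the visits to c(y₁), …, c(y_q) cut the walk into pieces of at most h edges. By the definition of G₂, the whole part from c(y₁) to c(y_q) can be replaced by at most one edge of no greater length. At most 2h+1 edges remain. ∎

Running β Bellman–Ford steps in G₂ from the given sources proves Theorem 1(1).

## 7. Proof of Theorem 1(2)

### 7.1 The top level

For p ∈ A_I, set F₀(p,p) = 0, and set F₀(p,v) = [∞]_{pv} for v ≠ p. Define

$$F_{j+1}(p,z)=\Big[\min_y\{F_j(p,y)+w_2(y,z)\}\Big]_{pz},\qquad F=F_\beta.$$

A column has |A_I| = O(kL) codes, so it occupies O(kb) words. In each Bellman–Ford step, the jobs round their partial minima before sending them. Hence F is computed in O(βb) rounds.

Consider the p–v walk from Lemma 7, padded to β edges with zero-weight loops. Each vertex z on it has d(p,z) ≤ 2d(p,v). By (2) and (3), each step adds a rounding error of O(η)(d(p,v)+ρ(p)). Since βη = O(ε),

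$$d(p,v)\le F(p,v)\le d(p,v)+O(\varepsilon)\big(d(p,v)+\rho(p)\big).\tag{4}$$

### 7.2 The lower levels and the output

Let M(x,y) = [w(x,y)]_{xy}. For 0 ≤ i < I and p ∈ A_i, define

$$X_i(p,x)=\min\{e(u,p)+e(u,x):\ u\in V,\ p_i(u)=p,\ x\in B_i(u)\},$$

$$Y_i(p,y)=\Big[\min_{x\in V}\{X_i(p,x)+M(x,y)\}\Big]_{py},$$

$$Z_i(p,v)=\Big[\min_{y\in B_i(v)}\{Y_i(p,y)+e(v,y)\}\Big]_{pv}.$$

An empty minimum is ∞. Put Z_I = F, and define

$$E(u,v)=\min\Big\{e(u,v),\ \min_{0\le i\le I}\big(e(u,p_i(u))+Z_i(p_i(u),v)\big)\Big\}.$$

The output for the pair u,v is min{E(u,v), E(v,u)}.

By the triangle inequality and (3), each entry of M, X_i, Y_i, Z_i and E is at least the distance between its two arguments. So all the roundings are defined, and the output never underestimates.

### 7.3 Stretch

**Lemma 8.** The output for u,v is at most (2+O(ε))d(u,v).

*Proof.* Let D = d(u,v), and let P be a shortest u–v path. If D < (1−ε)ρ(u), then e(u,v) = D by (N1).

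Otherwise ρ(u) ≤ 2D. By (1), every vertex within distance D of P has ρ at most 4D. By (2), any two such vertices have Δ = O(D). Each rounding between such vertices therefore adds O(ηD).

*Case A: e(u,p_I(u)) ≤ (1+3ε)D/2, or the same holds for v.*

By symmetry, assume it holds for u, and put p = p_I(u). Then p is within distance D of P, and (4) gives

$$E(u,v)\le e(u,p)+F(p,v)\le2e(u,p)+D+O(\varepsilon D)\le(2+O(\varepsilon))D.$$

*Case B: both values exceed (1+3ε)D/2.*

By (N2), (1+ε)ρ(u) > (1+3ε)D/2. This implies (1−ε)ρ(u) > D/2, and the same holds for v.

Let x be the last vertex of P with d(u,x) ≤ D/2, and let y be the next vertex. Then

$$D=d(u,x)+w(x,y)+d(y,v),\qquad d(u,x),\ d(y,v)\le D/2.$$

By (N1), x is exact for u and belongs to N(u). It precedes p_I(u), so x ∈ B_{I−1}(u). Likewise y is exact for v, and y ∈ B_{I−1}(v).

Let i be the least index with both x ∈ B_i(u) and y ∈ B_i(v). If i = 0, then p_i(u) = u. If i > 0, we may assume x ∉ B_{i−1}(u), exchanging the roles of (u,x) and (v,y) if necessary. Then p_i(u) comes no later than x in N(u). In either case, p = p_i(u) satisfies

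$$e(u,p)\le d(u,x)\le D/2.$$

By definition, X_i(p,x) ≤ e(u,p)+d(u,x). Allowing for the three roundings in M, Y_i and Z_i,

$$Z_i(p,v)\le e(u,p)+d(u,x)+w(x,y)+d(y,v)+O(\eta D).$$

Hence E(u,v) ≤ 2e(u,p)+D+O(ηD) ≤ (2+O(ε))D. ∎

### 7.4 Computing all levels together

**Lemma 9.** Given F, every node can compute its outputs in O(b) further rounds.

*Proof.* By (H1), and since n/2^i ≥ L, a column of codes indexed by A_i occupies

$$O\!\left(\frac{nb}{2^iL}\right)\text{ words.}\tag{5}$$

*Step 1: form the jobs.* Let ν_i(x) ≤ n be the number of vertices u with x ∈ B_i(u), and let s_i = Σ_x ν_i(x). Summing (H3) over all vertices gives

$$\sum_{i<I}s_i/2^i\le80nL.$$

The sets B_i(u) are nested, so u can tell x in one word which of them contain x. Node x then sends ν_i(x) to a designated leader for level i, with distinct leaders for distinct levels.

The leader partitions V greedily into intervals. It closes an interval J as soon as |J| = ⌊n/2^i⌋ or Σ_{x∈J} ν_i(x) ≥ n. Thus every interval satisfies

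$$|J|\le n/2^i,\qquad \sum_{x\in J}\nu_i(x)\le2n.$$

The number m_i of intervals is O(2^i+s_i/n). Consequently,

$$\sum_{i<I}m_i/2^i=O(L).\tag{6}$$

There are O(2^I L) = O(k) intervals in all, and the leaders publish their endpoints.

For each level i, also fix a partition of V into O(n/(2^iL)) blocks K of size at most 2^iL. Create a job (i,J,K) for each interval J and block K of that level. By (6), the number of jobs is

$$\sum_{i<I}O\!\left(\frac{m_i\,n}{2^iL}\right)=O(n).$$

*Step 2: compute the Y_i.* Job (i,J,K) receives two kinds of input.

- For each x ∈ J and each u with x ∈ B_i(u), node u sends the triple (p_i(u), x, e(u,p_i(u))+e(u,x)). There are at most 2n such triples.
- Each x ∈ J sends the string of codes M(x,y) for y ∈ K. These are at most n/2^i strings of O(2^i b) words each.

Each job receives O(nb) words, and each sender's messages are determined by O(n) words. Lemma 3 delivers them in O(b) rounds.

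For every y ∈ K, the job sends y the column

$$\Big(\big[\min_{x\in J}\{X_i(p,x)+M(x,y)\}\big]_{py}\Big)_{p\in A_i}.$$

Node y receives m_i columns at level i. By (5) and (6), this is O(nb) words over all levels, so Lemma 3 applies again. Taking minima, y obtains Y_i(·,y) for every i.

*Step 3: compute the Z_i.* Each v fetches the column Y_i(·,y) for every i < I and every y ∈ B_i(v). The senders know these requests from Step 1, and each holds O(nb) words. By (5) and (H3), node v receives

$$\sum_{i<I}|B_i(v)|\cdot O\!\left(\frac{nb}{2^iL}\right)=O(nb)$$

words. After O(b) rounds, v can compute every column Z_i(·,v).

*Step 4: deliver the rows.* Each v sends each p the codes Z_i(p,v) for all i ≤ I with p ∈ A_i. This is O(L) codes, hence O(b) words, for each pair v,p.

Now p holds all its rows, in O(nb) words. Each u requests and fetches the row Z_i(p_i(u),·) for each i ≤ I. These are O(L) rows of O(nb/L) words each, so Lemma 3 gives O(b) rounds.

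Finally, u computes E(u,·), and each pair of nodes exchanges its two estimates. ∎

The total cost is dominated by the O(βb) = O(ε⁻¹ log(1/ε)) rounds needed for F. This proves Theorem 1(2).

## 8. Stretch exactly 2: proof of Theorem 1(3)

Run the algorithm with ε = 1/10 and three changes.

**Exact lists.** Apply Lemma 4 with λ = 1/(16anW), which takes O(log log n) rounds. Since ρ(v) ≤ 4nW, we have 2aλρ(v) ≤ 1/2. By integrality, R(v) = ρ(v), and every u with d(v,u) < ρ(v) is exact for v and lies in N(v).

**No rounding.** Replace [t]_{xy} by t, and send entries in full. The communication analysis holds with b = O(log n). Since β is constant, the algorithm takes O(log n) rounds. Now F is exactly the β-hop distance in G₂, so F(p,v) ≤ 1.1·d(p,v).

**One more estimate.** Also take the minimum of the output with

$$\min_{q\in C}\{F(q,u)+F(q,v)\}.\tag{7}$$

This is never below d(u,v). To compute it, split V into blocks of size at most k and use one job for each pair of blocks. A job receives at most 2k columns of O(k) words, and returns at most k² answers. Each node receives O(n) answers, so this takes O(1) rounds.

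To bound the stretch, let P be a shortest u–v path, of length D > 0.

Suppose first that some z on P has ρ(z) ≤ D/100. By Lemma 6, there is a centre q with d(z,q) ≤ 0.14D. Then (7) is at most 1.1(D+0.28D) < 2D.

Otherwise, cut P into jumps as in Lemma 7. Every jump except the last has length more than D/200, so there are at most 200 jumps. Thus G₁ has a u–v walk of length D with at most 400 edges.

For p = p_I(u), the graph G₁ also has an edge pu of weight at most e(u,p). Since β ≥ 401,

$$F(p,v)\le e(u,p)+D.$$

If e(u,p_I(u)) ≤ D/2, it follows that E(u,v) ≤ 2D. The same argument applies with u and v exchanged.

In the remaining case, ρ(u) = R(u) ≥ e(u,p_I(u)) > D/2, and likewise for v. Choose the edge xy as in Case B of Lemma 8. Then x is exact for u and lies in B_{I−1}(u), while y is exact for v and lies in B_{I−1}(v). The rest of Case B applies with no rounding error, and gives an estimate of at most 2D. ∎

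## References

- **[BCCDL]** H. D. Bui, S. Chandra, Y.-J. Chang, M. Dory, D. Leitersdorf. Improved all-pairs approximate shortest paths in Congested Clique. PODC 2024. arXiv:2405.02695.
- **[BK]** S. Baswana, T. Kavitha. Faster algorithms for all-pairs approximate shortest paths in undirected graphs. SIAM J. Comput., 2010.
- **[CDG]** T.-H. H. Chan, M. Dinitz, A. Gupta. Spanners with slack. ESA 2006.
- **[CDKL]** K. Censor-Hillel, M. Dory, J. H. Korhonen, D. Leitersdorf. Fast approximate shortest paths in the Congested Clique. Distributed Computing, 2021. arXiv:1903.05956.
- **[CDMV]** K. Cho, M. Dory, Y. Maus, T. de Vos. Deterministic distance approximation in MPC via improved hitting sets. SPAA 2026. arXiv:2606.03674.
- **[CFGLLO]** K. Censor-Hillel, O. Fischer, T. Gonen, F. Le Gall, D. Leitersdorf, R. Oshman. Fast distributed algorithms for girth, cycles and small subgraphs. DISC 2020.
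- **[CKKLPS]** K. Censor-Hillel, P. Kaski, J. H. Korhonen, C. Lenzen, A. Paz, J. Suomela. Algebraic methods in the Congested Clique. PODC 2015. arXiv:1503.04963.
- **[CQ]** Y.-J. Chang, S. Quek. Improved massively parallel shortest path computation. arXiv:2610.16787.
- **[CZ]** E. Cohen, U. Zwick. All-pairs small-stretch paths. J. Algorithms, 2001.
- **[DHZ]** D. Dor, S. Halperin, U. Zwick. All-pairs almost shortest paths. SIAM J. Comput., 2000.
- **[DN]** M. Dinitz, Y. Nazari. Massively parallel approximate distance sketches. arXiv:1810.09027.
- **[DP]** M. Dory, M. Parter. Exponentially faster shortest paths in the Congested Clique. J. ACM, 2022. arXiv:2003.03058.
- **[KS]** J. H. Korhonen, J. Suomela. Towards a complexity theory for the Congested Clique. SPAA 2018.
- **[Len]** C. Lenzen. Optimal deterministic routing and sorting on the Congested Clique. PODC 2013.
- **[New]** I. Newman. Private vs. common random bits in communication complexity. Inform. Process. Lett., 1991.
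- **[TZ]** M. Thorup, U. Zwick. Approximate distance oracles. J. ACM, 2005.
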